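# Coupled critical models: the weak-coupling fixed points of Ising–Potts systems

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $m$ Ising and $n$ $q$-state Potts models in two dimensions, coupled through their energy densities by an arbitrary real matrix. We work to all orders of the expansion around $q=2$. A weak-coupling fixed point that ties together all $m+n\ge3$ models carries an integer index $k$, and we show that the index $k$ occurs if and only if $m<2k\le m+n$. The points found earlier all have $k=1$. For $2k=m+n$ the couplings are of order $\sqrt{q-2}$, and Hadamard matrices give more than exponentially many such points. We also obtain closed formulas for the stability spectrum, the central charge and the leading critical exponents.

PACS numbers: 64.60.Ak, 64.60.Fr, 11.25.Hf, 75.10.Hk

Keywords: coupled Potts models, conformal perturbation theory, multicritical points, tight frames.

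---

Critical systems coupled through their energy densities can fall into universality classes that belong to none of their constituents. Two Ising models give the Ashkin–Teller line [1]. Three or more identical Potts models have a permutation-symmetric fixed point [2–4], which has been seen on the lattice [5] and is now studied as a candidate irrational conformal field theory [6].

Simon [7] asked what happens when $m$ Ising and $n$ Potts models are mixed. Keeping three independent couplings, he found tricritical points for $m=1$, $n\ge2$, and no mixed fixed point for $m>1$. A two-loop analysis led to the same conclusions [8]. He also noticed, without an explanation, that the Ising spin exponent is not shifted at third order. Lewis and Simon [9] then freed all the couplings between identical models. They concluded that the symmetric point and its copies with some signs reversed form a complete list. To our knowledge, this is where the classification stands.

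In this letter we treat any number of models and impose no symmetry. The points of [2–4,7–9] turn out to be the first members of a sequence. Mixed fixed points exist for every $m$, and the list of [9] is incomplete from four models on.

Several of our tools have precedents. One-loop matrix equations for double-trace couplings were solved by diagonalisation in [10]; there the diagonal couplings are free, whereas here the diagonal is prescribed. One-loop manifolds of fixed points lifted at two loops appear in [11], for minimal models coupled four at a time. Equiangular frames were used in [12] to build scalar fixed points in $4-\epsilon$ dimensions. A square-root expansion caused by a degenerate one-loop flow goes back to the random Ising model [13]. Spaces of tight frames, and quartic potentials on them, are studied in [14,15].

Consider $N=m+n$ critical models with Hamiltonian

$$H=\sum_{a=1}^N H_a-\frac1{2\pi}\sum_{a<b}g_{ab}\int d^2z\;\varepsilon_a(z)\varepsilon_b(z).\tag{1}$$

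The matrix $g$ is real and symmetric, with zero diagonal. The operator $\varepsilon_a$ has dimension $1-y_a$. We have $y_a=0$ for the $m$ Ising models and $y_a>0$ for the $n$ Potts models, which may have different values of $q$. The parameter $y$ vanishes linearly at $q=2$ and equals $1/5$ at $q=3$. In the notation of [7], $y=-3\epsilon/2$ and the couplings are ours divided by $4\pi$. We put

$$Y=\mathrm{diag}(y_a),\qquad M=Y+g,\qquad S=\sum_a y_a,\qquad \rho=\max(|g_{ab}|,y_a).$$

The number $N$ is fixed, and constants in error terms depend on it.

The two-loop renormalisation group equations are eq. (15) of [9]; for unequal models see eqs. (2.12)–(2.14) of [8]. Since $(M^2)_{ab}=(y_a+y_b)g_{ab}+(g^2)_{ab}$ for $a\ne b$, they can be written

$$\beta_{ab}=\frac{dg_{ab}}{d\ln l}=(M^2)_{ab}+E_{ab},\qquad 
E_{ab}=g_{ab}^3-\tfrac12 g_{ab}\left[(g^2)_{aa}+(g^2)_{bb}\right]+O(\rho^4).\tag{2}$$

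We set $E_{aa}=0$. About the higher orders we use only four standard properties.

- (a) The flow is covariant under relabellings and under the dualities $\varepsilon_a\to-\varepsilon_a$. Fixed points related in this way are called equivalent.
- (b) Groups of models with no coupling between them renormalise independently.
- (c) For two Ising models $\beta$ vanishes identically. This is the Ashkin–Teller line.
- (d) The gradient formula holds [16]: $\partial W/\partial g=G\beta$, with $G=1+O(\rho)$ and $W=0$ at $g=0$. At a fixed point the central charge is $c=\sum_ac_a-\frac32W$.

To turn the formal series into functions, truncate $W$ and $G$ at an arbitrarily high order and put $\beta=G^{-1}\partial W/\partial g$. This preserves (2) and (a)–(d). Our results hold for every such truncation, which is what we mean by "all orders".

We can now describe the fixed points. A symmetric matrix is *connected* if the graph of its nonzero off-diagonal entries is connected. A fixed point is *fully coupled* if $g$ is connected, however small some of its entries may be. By (b), every fixed point is a product of fully coupled ones and single models.

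An *involution* will mean a real symmetric matrix $\Sigma$ with $\Sigma^2=1$. Its *index* $k$ is the number of its negative eigenvalues. We define

$$\Phi(\Sigma)=\sum_{a\ne b}\Sigma_{ab}^4 ,$$

and call $\Sigma$ *stationary* if some symmetric matrix $K$ satisfies

$$[K,\Sigma]=0,\qquad K_{ab}=\Sigma_{ab}^3\quad(a\neq b).\tag{3}$$

Our main result, for $N\ge3$, has three parts.

**(A)** *For $\rho$ small enough, every fully coupled fixed point has $M=\lambda\Sigma+O(\lambda^2)$, where $\lambda>0$ and $\Sigma$ is an involution whose index satisfies $m<2k\le N$. The scale is*

$$\lambda=\frac S{N-2k}+O(S^2)\quad\text{if }2k<N,\qquad 
\lambda^2=\frac{2S}{N-\Phi(\Sigma)}+O(S^{3/2})\quad\text{if }2k=N.\tag{4}$$

*In the second case $N-\Phi$ is bounded below by a positive constant. Every limit of $\Sigma$ as $\rho\to0$ is stationary.*

**(B)** *Fix the ratios $y_a/S$ and an integer $k\le N/2$ such that $d_a=(N-2k)y_a/S<1$ for all $a$. Then a fully coupled fixed point of index $k$ exists for all small $S>0$. Moreover, let $\mathcal F$ be the set of involutions with diagonal $(d_a)$. Each connected nondegenerate critical point of $\Phi$ on $\mathcal F$ is the limit of exactly one branch of fixed points.*

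**(C)** *For $m$ Ising and $n$ identical Potts models with $q-2>0$ small, a fully coupled weak-coupling fixed point of index $k$ exists if and only if*

$$m<2k\le m+n.\tag{5}$$

Part (C) follows from (A) and (B), because $d_a=(N-2k)/n<1$ is equivalent to $2k>m$. Fully coupled points therefore exist exactly when $n\ge2$, or when $n=1$ and $m$ is odd. Ising models alone have no weak-coupling fixed points other than products of Ashkin–Teller lines and single models.

Geometrically, $(1-\Sigma)/2$ is the Gram matrix of $N$ vectors $v_a\in\mathbb R^k$ with $\sum_av_av_a^T=1$. Such a system is called a tight frame, and the couplings are $g_{ab}\simeq-2\lambda\,v_a\cdot v_b$.

We begin the proof of (A) with two estimates. Suppose that all couplings between a set $A$ of models and its complement are at most $h\le\rho$ in modulus. Then

$$E_{ab}=O(h\rho^2)\quad(a\in A,\ b\notin A),\qquad 
E_{ab}=O\big(h^2\rho+(y_a+y_b)\rho^2\big)\quad(A=\{a,b\}).\tag{6}$$

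To see this, apply the duality to all models of $A$. The first quantity is odd in the couplings that leave $A$, and the second is even. When these couplings vanish, the second reduces by (b) to the two-model function, which by (c) vanishes at $y_a=y_b=0$. Taylor's formula gives (6). The $O(\rho^4)$ remainder in (2) obeys the same bounds with one more power of $\rho$. In particular, for $N=2$ there is no small fixed point with $g_{12}\neq0$ unless both models are Ising.

Now take a fully coupled fixed point. Define $\lambda^2=\mathrm{tr}\,M^2/N$, so that $\lambda$ is comparable to $\rho$. Let $D$ be the diagonal part of $M^2$, with entries $D_a=y_a^2+(g^2)_{aa}$. The equation $\beta=0$ reads $M^2=D-E$. Hence $[M,D]=[M,E]$, that is,

$$g_{ab}(D_b-D_a)=[M,E]_{ab}.$$

Order the $D_a$ and cut the list at any place. Let $h>0$ be the largest modulus of a coupling across the cut, attained at $g_{ab}$. Each term of $[M,E]_{ab}$ contains one factor that crosses the cut, so by (6) it is $O(h\rho^3)$. Dividing by $h$ shows that the gap at the cut is $O(\rho^3)$. This holds for every cut, so

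$$M^2=\lambda^2+O(\rho^3).\tag{7}$$

Thus $\Sigma=\mathrm{sign}\,M=M/\lambda+O(\rho)$, and the trace gives $S=(N-2k)\lambda+O(\rho^2)$. Since $S\ge0$, we obtain $2k\le N$ and the first formula in (4). If $2k=N$, we learn that all $y_a=O(\rho^2)$.

The strict inequality $2k>m$ requires a finer version of this trace identity. For each Ising model $a$, choose a partner $b$ that maximises $|g_{ab}|$. Since $(g^2)_{aa}=D_a$, this coupling is comparable to $\rho$. Call a link *special* if it joins two Ising models that are each other's partner. Special links are disjoint. Let $h$ now be the largest modulus of the other couplings; it is positive because $N\ge3$. By (6), on every link,

$$E_{ab}=O(h\rho^2),\qquad g_{ab}E_{ab}=O(h^2\rho^2),$$

and the remainder in (2) contributes only $O(h^2\rho^3)$ to $g_{ab}E_{ab}$.

We expand the exact identity $N-2k=\mathrm{tr}\,M(D-E)^{-1/2}$ in powers of $E$. The first-order term of $(D-E)^{-1/2}$ has entries

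$$\frac{E_{ab}}{\sqrt{D_aD_b}\,(\sqrt{D_a}+\sqrt{D_b})}=\frac{E_{ab}}{2\lambda^3}\,\big(1+O(\rho)\big).$$

The higher orders contribute $O(\|E\|^2/\rho^4)=O(h^2)$ to the trace. The cubic part of $E$ gives $\sum_{a\neq b}g_{ab}E_{ab}=-V$, where

$$V=\sum_a\big[(g^2)_{aa}\big]^2-\sum_{a\ne b}g_{ab}^4=\sum_a\sum_{b\ne c}g_{ab}^2g_{ac}^2 .$$

Subtracting the identity from $n$, we find

$$2k-m=\sum_{a\ \mathrm{Potts}}\Big(1-\frac{y_a}{\sqrt{D_a}}\Big)+\frac V{2\lambda^3}+O(h^2).\tag{8}$$

All the explicit terms are nonnegative. Consider a non-special link of modulus $h$. If it touches a Potts model $a$, the corresponding term is at least $(g^2)_{aa}/2D_a\ge\mathrm{const}\cdot h^2/\rho^2$. Otherwise, at one of its Ising ends it is not the link to the partner, and then $V\ge\mathrm{const}\cdot\rho^2h^2$. In both cases the explicit terms exceed $\mathrm{const}\cdot h^2/\rho$ and dominate the error. Hence $2k>m$.

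When $2k=N$, eq. (8) also gives

$$2S=\lambda^2\,[N-\Phi(\Sigma)]+O(\rho^3).\tag{9}$$

To prove stationarity, consider $T=(\lambda^2-M^2)/\lambda^3$. This matrix commutes with $M$, is bounded by (7), and has off-diagonal entries $E_{ab}/\lambda^3$. Take a sequence with $\rho\to0$ along which $\Sigma$ and $T$ converge. In the limit,

$$T_{ab}=\Sigma_{ab}^3-\tfrac12(r_a+r_b)\Sigma_{ab}\quad(a\ne b),\qquad r_a=1-\Sigma_{aa}^2 .$$

The anticommutator $\frac12\{\mathrm{diag}(r_a),\Sigma\}$ commutes with $\Sigma$, because $\Sigma^2=1$. Adding it to $T$ gives a matrix $K$ satisfying (3).

It remains to bound $N-\Phi$ from below when $2k=N$. An involution with zero diagonal has $\Phi\le N$. Equality holds only for a *pairing*, in which the models form $N/2$ pairs with $\Sigma_{ab}=\pm1$ inside each pair. Suppose that fully coupled fixed points converge to a pairing $\Sigma$ as $\rho\to0$. Write

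$$M/\lambda=U+\eta X,$$

where $U\to\Sigma$ is block diagonal in the pairs, $X$ has entries only between different pairs, $\max|X_{ab}|=1$ and $0<\eta\to0$. Pass to a subsequence along which $X$ and $K=T+M/\lambda$ converge. The limits have three properties.

1. Between different pairs, $M^2=D-E$ and (6) give $\{U,X\}=O(\eta+\rho)$. In the limit, $\{\Sigma,X\}=0$.

2. We have $(g^2)_{aa}=\lambda^2+O(\rho^3)$, so between different pairs $K_{ab}=O(\eta^3+\eta\rho)$. Dividing these entries of $[M/\lambda,K]=0$ by $\eta$ gives $[X,K]=0$ in the limit. The limit of $K$ is $\Sigma$ plus a diagonal matrix commuting with $\Sigma$. That diagonal matrix has a single value $\nu_i$ on the $i$-th pair.

3. Inside a pair, $\beta_{ab}=0$ and (6) give
$$\lambda^2\eta^2\left[\Sigma_{ab}(X^2)_{ab}+O(\rho)\right]=-(y_a+y_b)\left[\,|g_{ab}|+O(\rho^2)\right]\le0 .$$
Let $e_i^\pm$ be the unit eigenvectors of $\Sigma$ on this pair, with eigenvalues $\pm1$. In the limit, $|Xe_i^+|^2-|Xe_i^-|^2=2\Sigma_{ab}(X^2)_{ab}\le0$.

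By properties 1 and 2, $Xe_i^-$ is a combination of vectors $e_j^+$ with $\nu_j=\nu_i-2$. Among the pairs on which $X$ does not vanish, choose one with the smallest $\nu_i$. Since $X$ is symmetric, $Xe_i^-=0$. Property 3 then gives $Xe_i^+=0$, a contradiction. Therefore $N-\Phi$ stays away from zero, and (9) gives the second formula in (4). This proves (A).

We turn to (B), starting with the geometry of $\mathcal F$ (compare [14]). By Horn's theorem [17], any numbers in $[0,1]$ with integer sum $k$ are the diagonal of a real orthogonal projection of rank $k$. Applied to $(1-d_a)/2$, this shows that the compact set $\mathcal F$ is not empty.

Involutions of index $k$ form a manifold of dimension $k(N-k)$. Its tangent vectors are the symmetric matrices that anticommute with $\Sigma$. A diagonal matrix is orthogonal to all of them only if it commutes with $\Sigma$, and for connected $\Sigma$ it is then scalar. So, near a connected $\Sigma$, small rotations produce every small change of the diagonal that preserves the trace. It follows that $\mathcal F$ is smooth there, with

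$$\dim\mathcal F=k(N-k)-(N-1)=(k-1)(N-k-1).$$

At such a point, (3) is the Lagrange condition for a critical point of $\Phi$, and the $K_{aa}$ are the multipliers.

The main step is to show that *every minimiser of $\Phi$ on $\mathcal F$ is connected*. Suppose that a minimiser has two distinct components $A$ and $B$. Each contains at least two models, since $0\le d_a<1$. Each block minimises $\Phi$ at its own diagonal, so it has a matrix $K$ as in (3).

We claim that each block has unit vectors $u^\pm$ with

$$\Sigma u^\pm=\pm u^\pm,\qquad Ku^\pm=\kappa^\pm u^\pm,\qquad\kappa^+>\kappa^-.$$

If not, we can shift $K$ by a scalar so that $K\le0$ on the positive eigenspace of $\Sigma$ and $K\ge0$ on the negative one. The matrix absolute value is then $|K|=-K\Sigma$, and

$$|K_{aa}|\le|K|_{aa}=-K_{aa}d_a-\sum_{b\ne a}\Sigma_{ab}^4<|K_{aa}|,$$

which is impossible.

Now rotate $\Sigma$ by the same small angle $t$ in the planes $(u_A^+,u_B^-)$ and $(u_B^+,u_A^-)$. Each of the two diagonal blocks changes by

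$$-2\sin^2t\;\big(u^+u^{+T}-u^-u^{-T}\big),$$

which is traceless. The diagonal can therefore be restored by rotations of size $O(t^2)$ inside $A$ and $B$. These change $\mathrm{tr}\,K\Sigma$ only by $O(t^4)$, because $[K,\Sigma]=0$. The new entries between $A$ and $B$ are $O(t)$ and contribute $O(t^4)$ to $\Phi$. Hence

$$\delta\Phi=4\,\mathrm{tr}(K\,\delta\Sigma)+O(t^4)=-8t^2(\kappa_A^+-\kappa_A^-+\kappa_B^+-\kappa_B^-)+O(t^4)<0,$$

contradicting minimality.

To pass from $\Phi$ to the full flow we need $W$ through fourth order. By (a) and (b), the linear part of $G$ acts as

$$X_{ab}\mapsto\alpha\{M,X\}_{ab}+\alpha'(y_a+y_b)X_{ab}$$

for two constants $\alpha,\alpha'$. The cubic part of $\beta$ is the gradient of $-V/8$, and the $\alpha$ term acting on the quadratic part is also a gradient. The field $(y_a+y_b)(M^2)_{ab}$ is not: its cross derivatives for the links $ab$ and $ac$ differ by $(y_b-y_c)g_{bc}$. So (d) forces $\alpha'=0$, and

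$$W=\frac16\Big(\mathrm{tr}\,M^3-\sum_ay_a^3\Big)-\frac V8+\frac\alpha2\sum_{a<b}\big[(M^2)_{ab}\big]^2+O(\rho^5).\tag{10}$$

Put $g=\tau\hat g$, with $\tau=S$ if $2k<N$ and $\tau=\sqrt S$ if $2k=N$. Then $\tau^{-3}W=F_0+\tau F_1+O(\tau^2)$, smoothly in $\hat g$ and $\tau$. The critical points of $F_0$ are given by the condition that $M^2$ is diagonal, with $Y$ dropped when $2k=N$. For connected $M$ this means that $M^2$ is scalar. Those of index $k$ thus form a manifold $Z$, on which $F_0$ is constant. For $2k<N$ it consists of the connected elements of $\mathcal F$. For $2k=N$ it is the cone $\hat g=\ell\Sigma$, $\ell>0$, over them.

The Hessian of $F_0$ is nondegenerate normal to $Z$. Indeed, a null vector $X$ has $\{M,X\}$ diagonal. This anticommutator commutes with $M$, so it is scalar. Hence $X$ is a multiple of $M$ plus a matrix anticommuting with $M$. If $2k<N$, the multiple vanishes because $\mathrm{tr}\,X=0$ and $\mathrm{tr}\,M>0$. If $2k=N$, it is the radial direction of the cone.

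The implicit function theorem therefore solves the normal equations near any compact part of $Z$. The fixed points there correspond one to one to the critical points of a function $F_1|_Z+O(\tau)$, where the error is also small in its derivatives. From (10),

$$F_1|_Z=\mathrm{const}+\frac{\Phi}{8(N-2k)^4}\quad(2k<N),\qquad 
F_1|_Z=\frac{\ell^2}2-\frac{\ell^4}8(N-\Phi)\quad(2k=N).\tag{11}$$

In the second case we also eliminate $\ell$, at the nondegenerate maximum $\ell^2=2/(N-\Phi)$. The value there is $1/[2(N-\Phi)]$.

In both cases we are left with a function of $\Phi$ with positive derivative, plus $O(\tau)$. A nondegenerate critical point of $\Phi$ thus continues to exactly one branch. Furthermore, the minimisers of $\Phi$ form a compact set in the smooth part of $\mathcal F$. Choose a compact neighbourhood of this set on whose boundary $\Phi$ exceeds its minimum. For small $\tau$ the perturbed function attains its minimum in the interior, and this is a fully coupled fixed point. This proves (B).

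Let us look at some explicit solutions. For $k=1$ the set $\mathcal F$ is finite, and up to dualities there is a single fixed point. At leading order,

$$g_{ab}=-\sqrt{(\lambda-y_a)(\lambda-y_b)},\qquad\lambda=\frac S{N-2}.\tag{12}$$

For $m=0$ this is the symmetric point, and its duals contain the mixed-sign points of [9]. For $m=1$ and identical Potts models, the Potts–Potts coupling is $-y/(n-1)$ and the Ising–Potts coupling is $\pm y\sqrt n/(n-1)$. These are the tricritical points of [7].

For higher $k$ we need the Hessian of $\Phi$. Along a curve $\Sigma+tX+t^2X_2+\dots$ in $\mathcal F$ we have $\{\Sigma,X_2\}=-X^2$. At a stationary point, the coefficient of $t^2$ in $\Phi$ is therefore

$$6\sum_{a\ne b}\Sigma_{ab}^2X_{ab}^2-2\,\mathrm{tr}(K\Sigma X^2).$$

Suppose that all the nonzero off-diagonal entries of $\Sigma$ have the same modulus $\mu$. Then $K=\mu^2\Sigma$ solves (3), and this coefficient becomes

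$$4\mu^2\sum_{\Sigma_{ab}\ne0}X_{ab}^2\;-\;2\mu^2\sum_{\Sigma_{ab}=0}X_{ab}^2 .\tag{13}$$

If no off-diagonal entry vanishes, (13) is positive definite. Hence every real equiangular tight frame with $2k\le N$ gives an isolated fixed point of $N$ identical Potts models. Classical examples [18] have $(N,k)=(6,3)$, $(16,6)$, $(28,7)$ and $(276,23)$.

A second family exists for arbitrary ratios $y_a/S$. Let $N=2r\geq4$ and let $\mathcal H$ be a Hadamard matrix of order $r$, that is, a matrix with entries $\pm1$ and orthogonal rows. Take

$$\Sigma=\frac1{\sqrt r}\begin{pmatrix}0&\mathcal H\\ \mathcal H^T&0\end{pmatrix},\qquad\Phi=2,\qquad\lambda^2\simeq\frac{2S}{N-2}.\tag{14}$$

Conjugation by $\mathrm{diag}(1_r,-1_r)$ reverses $\Sigma$, so it preserves the tangent space. That space therefore splits into block-diagonal and block-off-diagonal matrices. The form (13) is negative definite on the first part and positive definite on the second. Every Hadamard matrix thus gives an isolated fixed point.

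These points are very numerous. Let $\mathcal N(r)$ count the Hadamard matrices of order $r$, and use Sylvester's doubling. Take two such matrices, with rows $p_i$ and $p_i'$. Partition $2r$ row positions into pairs, listed by their smallest element. Put $(p_i,p_i')$ and $(p_i,-p_i')$ in the $i$-th pair. The result is a Hadamard matrix from which all these data can be recovered, so $\mathcal N(2r)\ge r!\,\mathcal N(r)^2$.

Iterating gives $\log_2\mathcal N(2^j)\ge2^j\,[j^2/4-O(j)]$. There are only $2^NN!$ relabellings and dualities. So, when $N$ is a power of two and $S$ is small enough, the number of inequivalent fully coupled fixed points is at least

$$2^{\,(1/8-o(1))\,N(\log_2N)^2}.\tag{15}$$

The smallest case of (14) is a ring of four models with one reversed sign,

$$g_{12}\simeq g_{23}\simeq g_{34}\simeq-g_{41}\simeq\sqrt{S/2}.\tag{16}$$

It can be checked directly. For identical models with ring coupling $u$, the one-loop terms cancel and (2) becomes $du/d\ln l=2yu-u^3$. If model 1 is a Potts model and the other three are Ising, the leading solution has $u^2=g_{24}=y/2$ and $g_{13}=0$.

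For four models, (12) and (16) are the only possibilities. Indeed, an involution of index 2 with constant diagonal has the form

$$\Sigma_{ab}=\delta_{ab}-\frac4N\cos\frac{\phi_a-\phi_b}2,\qquad\sum_az_a=0,\qquad z_a=e^{i\phi_a}.\tag{17}$$

Four unit complex numbers with zero sum form two opposite pairs. If $2\theta$ is the angle between the pairs, then $\Phi=3+\cos4\theta$. The maxima are pairings, which (A) excludes, and the minima are the ring.

Five identical Potts models can also be treated completely. For $k=2$ every element of $\mathcal F$ is connected, since a block of $j$ models has trace $j/5$, which must be an integer. From (17),

$$\Phi=\Big(\frac45\Big)^4\,\frac{35+|p|^2}8,\qquad p=\sum_az_a^2 .$$

If $p=0$, Newton's identities and complex conjugation show that the $z_a$ form a regular pentagon. This minimum is nondegenerate, because the vectors $(z_a^{\pm1})$ and $(z_a^{\pm2})$ are linearly independent.

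If $p\neq0$, rotate the phases so that $p$ is real. At a critical point each $\phi_a$ is a zero of $f'$, where $f=\cos2\phi-\xi_1\cos\phi-\xi_2\sin\phi$ and $\xi_1,\xi_2$ are Lagrange multipliers. There are at most four zeros, so two of the $z_a$ coincide. Rotate them to $-1$. The other three are then the roots of $z^3-2z^2+2e^{i\psi}z-e^{i\psi}$ for some $\psi$, and $|p|^2=52-48\cos\psi$.

Where these roots are distinct, $\psi$ is a local coordinate on this curve of configurations. A critical point must then have $\psi=0$, since $\psi=\pi$ would violate $|p|\le5$. Otherwise a second pair coincides. We are left with

$$z=(-1,-1,1,e^{i\pi/3},e^{-i\pi/3}),\quad|p|=2;\qquad 
z=(1,\zeta,\zeta,\bar\zeta,\bar\zeta),\quad\mathrm{Re}\,\zeta=-\tfrac14,\quad|p|=\tfrac52 .$$

Both are critical, with $\xi_2=0$ and $\xi_1=2$ or $-1$ respectively. A direction that splits a coincident pair decouples in the Hessian by symmetry. Its eigenvalue is proportional to $f''$, which is $-6$ at the first point and $15/4$ for both pairs at the second. The remaining direction at the first point is $\psi$, which is also nondegenerate. Five identical Potts models therefore have exactly four inequivalent fully coupled fixed points: the symmetric one and three of index 2.

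We next examine the stability of the fixed points whose limit $\Sigma$ is connected. From now on $\lambda$ denotes the leading value in (4). At leading order $M=\lambda\Sigma$, and the linearised flow $J$ is the map $L:X\mapsto\{M,X\}$ compressed to off-diagonal matrices. On all symmetric matrices, $L$ has eigenvalues $2\lambda$, $-2\lambda$ and $0$, with multiplicities

$$n_+=\tfrac12(N-k)(N-k+1),\qquad n_-=\tfrac12k(k+1),\qquad n_0=k(N-k).$$

By Jacobi's identity for complementary minors, $\det(\omega-J)/\det(\omega-L)$ is the determinant of $(\omega-L)^{-1}$ compressed to diagonal matrices. Write $P_\pm=(1\pm\Sigma)/2$ and let $\circ$ denote the entrywise product. This compression is

$$\frac{P_+\circ P_+}{\omega-2\lambda}+\frac{P_-\circ P_-}{\omega+2\lambda}+\frac{2P_+\circ P_-}\omega=\frac{\omega^2+2\omega Y-2\mathcal L}{\omega(\omega^2-4\lambda^2)} .$$

Here $\mathcal L=\lambda^2-M\circ M$ is the Laplacian of the graph with weights $g_{ab}^2$, and $Y$ is dropped when $2k=N$. Thus

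$$\det(\omega-J)=(\omega-2\lambda)^{n_+-N}(\omega+2\lambda)^{n_--N}\,\omega^{n_0-N}\det(\omega^2+2\omega Y-2\mathcal L).\tag{18}$$

The last matrix increases strictly with $\omega>0$, and it has $N-1$ negative eigenvalues at $\omega=0$. Its determinant therefore has $N-1$ positive roots. So exactly $n_+-1$ couplings are relevant at order $\lambda$. The directions along $Z$ have eigenvalues $O(\lambda^2)$, governed by (11).

In particular, no such point is stable against all energy couplings. Those of [7] have $n(n+1)/2-1$ unstable directions, only one of which respects the permutations of the Potts models.

The central charge of each nondegenerate branch follows from (d) and (10). Corrections to the position of the fixed point do not contribute at the order shown, because $F_0$ is critical along $Z$. For $2k<N$,

$$c=\sum_ac_a-\frac14\sum_ay_a(\lambda^2-y_a^2)+\frac3{16}\Big[\sum_a(\lambda^2-y_a^2)^2-\lambda^4\Phi\Big]+O(S^5),\tag{19}$$

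and for $2k=N$,

$$c=\sum_ac_a-\frac{3S^2}{4(N-\Phi)}+O(S^{5/2}).\tag{20}$$

For three 3-state models (19) gives $2.3808$, in agreement with the known value $c\approx2.38$ [5,6]. For the three new points of five models, the shift of $c$ is $-30y^3+(330-6|p|^2)y^4$, so they are distinct theories. For four identical models the ring lowers $c$ by $6y^2$, against $3y^3$ for the symmetric point.

Finally we compute the critical exponents. At first order the operator product expansion gives $1-M$ for the matrix of dimensions of the $\varepsilon_a$. Hence $N-k$ energy operators have dimension $1-\lambda$ and $k$ have dimension $1+\lambda$, up to $O(\lambda^2)$. This is the physical meaning of the index.

The dimension of the spin $\sigma_a$ is shifted by $-\gamma_a$, where

$$\gamma_a=\frac1{16}\Big[\sum_bg_{ab}^2\big(y_b+(1+4\mathcal R)y_a\big)+(g^3)_{aa}\Big]+O(\rho^4),\qquad
\mathcal R=\frac{\Gamma^2(-\frac23)\Gamma^2(\frac16)}{\Gamma^2(-\frac13)\Gamma^2(-\frac16)} .$$

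The terms quadratic in $g$ are those of [7] and of eq. (2.21) of [8]. The cubic term is that of eq. (3.14) of [3] and eq. (24) of [9]. We can regroup this expression as

$$\gamma_a=\frac1{16}\sum_{b\ne a}g_{ab}\beta_{ab}+\frac{\mathcal R}4\,y_a\,(g^2)_{aa}+O(\rho^4).$$

The first term vanishes at a fixed point, and (7) determines the second. At every fully coupled fixed point we therefore have

$$\Delta_{\sigma_a}=\Delta^{(0)}_{\sigma_a}-\frac{\mathcal R}4\,y_a(\lambda^2-y_a^2)+O(\lambda^4).\tag{21}$$

This explains the cancellation observed in [7]. For an Ising spin, the third-order anomalous dimension is a combination of beta functions, so it vanishes at all fixed points. For $2k<N$, comparison with (19) also gives the sum rule $\sum_a\delta\Delta_{\sigma_a}=\mathcal R\,\delta c+O(S^4)$. For $2k=N$, eq. (21) says only that the shifts are $O(S^2)$.

Eq. (21) also corrects the Potts spin exponent at the tricritical points of [7,8]. In the notation of [7] it gives

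$$\gamma_{\sigma_2}=-\frac{27(2n-1)}{32(n-1)^2}\,\mathcal R\,\epsilon^3+O(\epsilon^4),$$

without the additional term $-27n\epsilon^3/[128(n-1)^2]$ found there. The difference comes from the oriented triangles through a given Potts model and the Ising model. There are $2(n-1)$ of them, while the coefficient in [7,8] corresponds to $n-1$. The factor 2 is needed to recover the total $n(n-1)=(n-1)(n-2)+2(n-1)$ when all couplings are equal.

To conclude, we have determined which systems of Ising and identical Potts models have fully coupled fixed points near $q=2$, and with which indices. The fixed points are tight frames selected by a quartic potential. They include a class with couplings of order $\sqrt{q-2}$, which needs only one Potts model among the Ising models.

Three questions remain open. Where the critical points of $\Phi$ are degenerate or disconnected, counting the individual branches requires further analysis. For several Potts species, (A) requires $\max_a d_a\le1$ and (B) covers $\max_a d_a<1$, which leaves the case of equality. Lastly, our results concern small $y_a$ at fixed $N$. As in [7], setting $q=3$ is an extrapolation. The ring (16) is a natural first candidate for testing it on the lattice or by the bootstrap.
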